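\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand\dem{\noindent\textbf{Proof: }}
\newcommand\rem{\noindent\textbf{Remark: }}
\newcommand\M{\mathcal{M}}

\title{Linearization of generalized semi-standard maps: a short proof of sharp bounds on the radius of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract:} We consider the semi-standard map with $e^{ix}$ replaced by a trigonometric polynomial with positive modes. Chavaudret and Marmi stated that the radius of convergence of its linearization is at least $\exp(-\frac2dB(d\alpha)-C)$ and, under a condition on the arguments of the coefficients, at most $\exp(-\frac2dB(d\alpha)+C')$. Here $B$ is the Brjuno sum, $\alpha$ is the frequency and $d$ is the greatest common divisor of the modes. We give a short, self-contained proof of both bounds for a variant of $B$ which takes the modes into account. This contains their lower bound in all cases, and their upper bound whenever $d$ is itself a mode. In all the other cases we show that their upper bound does not hold uniformly in $\alpha$, and ours is the sharp replacement.

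\section{Introduction}

Let $A(x)=\sum_{K=1}^Na_Ke^{iKx}$ be a non zero trigonometric polynomial with complex coefficients. This note is about the system
\[
\left\{\begin{array}{l}
x_{n+1}=x_n+y_n+A(x_n)\\
y_{n+1}=y_n+A(x_n),
\end{array}\right.
\]
which for $A(x)=e^{ix}$ is the semi-standard map of Greene and Percival \cite{GP81}. In the variables $z=e^{ix}$, $\lambda=e^{iy}$, it becomes
\[
F(z,\lambda)=\big(\lambda z\,e^{iP(z)},\ \lambda\,e^{iP(z)}\big),\qquad P(z)=\sum_{K=1}^Na_Kz^K.
\]
Fix $\lambda=e^{2\pi i\alpha}$ with $\alpha$ irrational. There is a unique pair of formal series $H=(h,h_2)$ with $h(z)=iz+O(z^2)$ and $F(H(z))=H(\lambda z)$. We call it the linearization, and we denote its radius of convergence by $\rho$. Replacing $i$ by another number of modulus one only rotates the variable $z$.

\bigskip
\noindent
For the semi-standard map, the work of Marmi \cite{M90} and Davie \cite{D94} shows that $\ln\rho+2B(\alpha)$ is bounded, where $B$ is the Brjuno sum recalled below. Berretti and Gentile \cite{BG01} obtained the analogous result for the standard map. Chavaudret and Marmi \cite{CM22} treated a general polynomial $A$. Their lower bound on $\rho$ rests on an arithmetical lemma of Davie, which they quote. Their upper bound uses a sparse subsequence of convergents and an auxiliary function defined by nested Euclidean divisions.

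\bigskip
\noindent
The Brjuno sum comes from the Siegel problem \cite{S42,Br71}, where Yoccoz \cite{Y95} found the optimal estimate of the radius. Carletti and Marmi \cite{CaM00} derived his lower bound from Davie's lemma. It has since been proved without that lemma, using Lie transforms \cite{GLS15}, tree expansions \cite{FMS25} or an iterative scheme \cite{GM26}. These three papers concern another conjugacy equation, and bound the radius from below only.

\bigskip
\noindent
To state the results, call $K$ a \emph{mode} if $a_K\neq0$. Let $\kappa_0$ be the smallest mode and $d$ the greatest common divisor of the modes. Let $a_-$ and $a_+$ be the smallest and the largest of the non zero $|a_K|$. Let $\M$ be the set of all non empty sums of numbers $K/d$, where $K$ is a mode and repetitions are allowed. Let $L\geq1$ be the least integer such that $\M$ contains every integer $n\geq L$. Finally, let $q_0=1,q_1,q_2,\dots$ be the denominators of the convergents of $d\alpha$, let $m_k$ be \emph{the least multiple of $q_k$ which belongs to $\M$}, and put
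\[
B(d\alpha)=\sum_{k\geq0}\frac{\ln q_{k+1}}{q_k},\qquad
B_\M(d\alpha)=\sum_{k\geq0}\frac{\ln q_{k+1}}{m_k}.
\]
Thus $B_\M\leq B$, and the two sums differ only in the terms with $q_k<L$. Below, $\Gamma$ is the numerical constant defined in \eqref{Gamma}, and $e^{-\infty}=0$.

\begin{thm}\label{thm1}
Let $C=4\Gamma+2+\ln^+a_+$. For every irrational $\alpha$,
\[
\rho\geq\exp\Big(-\frac2dB_\M(d\alpha)-C\Big)\geq\exp\Big(-\frac2dB(d\alpha)-C\Big).
\]
\end{thm}

\begin{thm}\label{thm2}
Suppose that, for some $\theta\in\mathbb R$,
\begin{equation}\label{phases}
\arg a_K\equiv K\theta+\frac\pi2\pmod{2\pi}\qquad\text{for every mode }K.
\end{equation}
Let $C'=7L\Gamma+\ln^+(4/a_-)$. For every irrational $\alpha$,
\[
\rho\leq\exp\Big(-\frac2dB_\M(d\alpha)+C'\Big).
\]
\end{thm}

\noindent
Theorem \ref{thm1} contains Theorem 1 of \cite{CM22} (we refer throughout to the arXiv version). Theorem 2 of \cite{CM22} is our Theorem \ref{thm2} with $B$ in place of $B_\M$ and some constant independent of $\alpha$. \emph{That statement is true if $\kappa_0=d$ and false otherwise}, as the following corollary shows.

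\begin{cor}\label{cor}
Suppose that \eqref{phases} holds.
\begin{enumerate}
\item If $\kappa_0=d$, for instance if $a_1\neq0$ or if $A$ is a monomial, then for every irrational $\alpha$,
\[
\rho\leq\exp\Big(-\frac2dB(d\alpha)+7\Gamma+\ln^+\frac4{a_-}\Big).
\]
\item In general, $\rho\leq\exp(-\frac2dB(d\alpha)+C'+2\Gamma\ln Q)$, where $Q$ is the first $q_k$ with $q_k\geq L$. In particular, $H$ diverges whenever $B(d\alpha)=\infty$.
\item If $\kappa_0>d$, then $\ln\rho+\frac2dB(d\alpha)$ is not bounded from above on the set where $B(d\alpha)<\infty$.
\end{enumerate}
\end{cor}

\rem The discrepancy comes from Lemma 12 of \cite{CM22}, whose proof overlooks the terms of $B$ which precede the first index of the subsequence. That the behaviour near a rational frequency depends on a Diophantine problem involving the modes was already found by Berretti and Gentile \cite{BG01b}, for complex frequencies. The integers $m_k$ reflect the same phenomenon.

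\medskip
\rem In \cite{CM22}, the constant in the upper bound is called non decreasing in the smallest coefficient. This must be read as non decreasing in $1/a_-$, which is the case for our $C'$. Indeed, for $A(x)=ae^{ix}$ the radius is proportional to $1/|a|$, so any admissible constant tends to infinity as $a\to0$.

\bigskip
\noindent
Each theorem rests on one short argument. For Theorem \ref{thm1}, we expand the coefficients over trees, cut a tree at its small divisors, and apply the triangle inequality to the pieces (Lemma \ref{count}). This replaces Davie's lemma. For Theorem \ref{thm2}, we bound \emph{all} the coefficients from below at once, and improve the bound by one term of the Brjuno sum at a time (Proposition \ref{induction}). Each step needs a single division, and no subsequence is extracted.

Several ingredients are borrowed. Counting small divisors scale by scale goes back to Siegel and Brjuno. Tree expansions for such problems are due to Eliasson \cite{E96}, and are used in \cite{BG01,FMS25}. The functional equation, the semigroup, the positivity under \eqref{phases} and the differentiation which gives \eqref{product} are all in \cite{CM22}, which builds on \cite{BMS00,D94}. Bounding a coefficient from below by the square of one of half the order, as in the proof of \eqref{power}, is an idea of \cite[Appendix 2]{Y95}; see also \cite[Section 2.4]{CaM00}. No result of these papers is used in the proofs.

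\section{Notations}

We write $\|x\|$ for the distance from $x\in\mathbb R$ to $\mathbb Z$, and $\ln^+x=\max(0,\ln x)$. We put
\[
\omega=d\alpha,\qquad J=\{K/d:\ a_K\neq0\},\qquad D_n=4\sin^2(\pi n\omega).
\]
Thus $\M$ is the additive semigroup generated by $J$, and
\begin{equation}\label{divisors}
16\|n\omega\|^2\leq D_n\leq\min\big(4,\ 4\pi^2\|n\omega\|^2\big).
\end{equation}
The convergents $p_k/q_k$ of $\omega$ are irreducible fractions, and they satisfy
\begin{equation}\label{convergents}
|q_k\omega-p_k|\leq\frac1{q_{k+1}},\qquad 1=q_0\leq q_1,\qquad q_{k+2}\geq q_{k+1}+q_k.
\end{equation}
We need nothing else about continued fractions. Let $f_0=f_1=1,f_2=2,\dots$ be the Fibonacci numbers. Since $q_k\geq f_k$ and $(1+\ln x)/x$ decreases on $[1,\infty)$,
\begin{equation}\label{Gamma}
\sum_{k\geq0}\frac{1+\ln q_k}{q_k}\leq\Gamma:=\sum_{k\geq0}\frac{1+\ln f_k}{f_k}<\infty.
\end{equation}

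\section{Analysis of the linearization}

Write $h(z)=ize^{\Phi(z)}$ with $\Phi(0)=0$. As recalled in the appendix, the conjugacy equation amounts to $h_2(z)=\lambda e^{\Phi(z)-\Phi(\lambda^{-1}z)}$ and
\begin{equation}\label{eqPhi}
\Phi(\lambda z)-2\Phi(z)+\Phi(\lambda^{-1}z)=iP\big(ize^{\Phi(z)}\big).
\end{equation}
This equation determines the coefficients of $\Phi$ one after the other. Take $\theta$ as in \eqref{phases} if that condition holds, and $\theta=0$ otherwise. We look for the solution in the form $\Phi(z)=u(w)/d$, where $w=(ie^{i\theta}z)^d$ and $u(w)=\sum_{n\geq1}u_nw^n$. Then \eqref{eqPhi} becomes
\begin{equation}\label{equ}
\sum_{n\geq1}D_nu_nw^n=\sum_{j\in J}b_jw^je^{ju(w)},\qquad b_j=-i\,d\,e^{-ijd\theta}a_{jd}.
\end{equation}
We have $|b_j|=d\,|a_{jd}|$, and condition \eqref{phases} says that all the $b_j$ are positive. Comparing coefficients in \eqref{equ} gives
\begin{equation}\label{rec}
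u_n=\frac1{D_n}\sum_{j\in J}b_j\sum_{c\geq0}\frac{j^c}{c!}\sum_{n_1+\dots+n_c=n-j}u_{n_1}\cdots u_{n_c}.
\end{equation}

\noindent
By a \emph{tree} we mean a finite rooted tree in which the children of each vertex are ordered, and each vertex $v$ carries a label $j_v\in J$. Let $c_v$ be the number of children of $v$, and let $n_v$ be the sum of the labels of $v$ and of all its descendants. Let $\mathcal T_n$ be the finite set of trees whose labels add up to $n$. A tree is a labelled root together with an ordered list of trees, so \eqref{rec} gives, by induction on $n$,
\begin{equation}\label{trees}
u_n=\sum_{T\in\mathcal T_n}\ \prod_{v\in T}\frac{b_{j_v}\,j_v^{c_v}}{c_v!\,D_{n_v}}.
\end{equation}

\noindent
Let $\rho_u$ be the radius of convergence of $u$. Since $H$ converges wherever $\Phi$ does, $\rho\geq\rho_u^{1/d}$. Under \eqref{phases} all the $u_n$ are non negative. The coefficients of $e^{u/d}$ are then at least those of $u/d$, so $\rho=\rho_u^{1/d}$. It is therefore enough to estimate $\rho_u$, and our results hold equally for the radius of $\Phi$.

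\subsection{The semigroup $\M$}

The elements of $J$ have greatest common divisor $1$, so by B\'ezout's identity $\M$ contains two consecutive integers $x$ and $x+1$. Every $n\geq x^2$ can be written $n=yx+r$ with $0\leq r<x\leq y$, and then $n=(y-r)x+r(x+1)\in\M$. Hence $L$ is well defined. By its definition,
\begin{equation}\label{mk}
q_k\leq m_k\leq Lq_k,\qquad\text{and}\qquad m_k=q_k\ \text{ if }q_k\geq L.
\end{equation}

\section{The Brjuno sum and the small divisors of a tree}

\begin{lem}\label{count}
For every tree $T\in\mathcal T_n$,
\[
\prod_{v\in T}\frac1{D_{n_v}}\leq\exp\big(2n\,(B_\M(\omega)+2\Gamma)\big).
\]
\end{lem}

\dem Put $\varepsilon_k=\frac1{m_k}+\frac1{q_{k+1}}$. Every $\mu\in\M$ satisfies
\begin{equation}\label{alternative}
1\leq\varepsilon_k\,\mu+q_k\|\mu\omega\|.
\end{equation}
Indeed, if $q_k$ divides $\mu$, then $\mu\geq m_k$. If it does not, then \eqref{convergents} gives $\frac1{q_k}\leq\|\mu\frac{p_k}{q_k}\|\leq\|\mu\omega\|+\frac{\mu}{q_kq_{k+1}}$.

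\medskip
For $t>0$, let $V_t$ be the set of vertices $v$ with $\|n_v\omega\|<t$. Delete the edge which joins each vertex of $V_t$ to its parent, if it has one. Every $v\in V_t$ is now the root of its own connected component. Let $\mu_v\in\M$ be the sum of the labels in that component. Then
\[
\mu_v=n_v-\sum_{v'}n_{v'},
\]
where $v'$ runs over the vertices of $V_t$ whose parent lies in the component of $v$. The components are disjoint, so each $v'$ occurs for at most one $v$. Therefore
\[
\sum_{v\in V_t}\mu_v\leq n,\qquad\sum_{v\in V_t}\|\mu_v\omega\|\leq2t\,|V_t|.
\]
Adding the inequalities \eqref{alternative} for the numbers $\mu_v$, we get $|V_t|\leq n\varepsilon_k+2q_kt\,|V_t|$. Since $(1-x)^{-1}\leq1+2x$ for $0\leq x\leq\frac12$, it follows that
\[
|V_t|\leq n\varepsilon_k\,(1+4q_kt)\qquad\text{for }0<t\leq\frac1{4q_k}.
\]
We use this bound on the interval $\frac1{4q_{k+1}}<t\leq\frac1{4q_k}$. By \eqref{divisors},
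\begin{align*}
\frac12\sum_{v\in T}\ln\frac1{D_{n_v}}
&\leq\sum_{v\in T}\ln^+\frac1{4\|n_v\omega\|}
=\int_0^{1/4}|V_t|\,\frac{dt}t\\
&\leq n\sum_{k\geq0}\Big(\frac1{m_k}+\frac1{q_{k+1}}\Big)(\ln q_{k+1}+1).
\end{align*}
By \eqref{Gamma} and $m_k\geq q_k$, the last sum is at most $B_\M(\omega)+2\Gamma$. $\Box$

\section{An upper bound on the radius of convergence}

In this section we assume \eqref{phases}, so that $b_j>0$ and $u_n\geq0$. We put $\psi_n=D_nu_n$ and $\beta=\min(1,a_-/4)$.

\begin{lem}\label{positive}
We have $\psi_n\geq\beta^n$ for all $n\in\M$. Moreover, for all integers $m,n,\ell\geq1$,
\begin{align}
\psi_{m+n}&\geq\frac n{m+n}\,\psi_m\,u_n,\label{product}\\
\frac{u_{\ell m}}{12}&\geq\Big(\frac{u_m}{12}\Big)^{\ell}.\label{power}
\end{align}
\end{lem}

\dem If $n\in\M$, then $\mathcal T_n$ contains a chain, that is, a tree with all $c_v\leq1$, and this chain has at most $n$ vertices. Keep only this term in \eqref{trees}. Since $b_j\geq a_-$ and all the divisors are at most $4$, we get $\psi_n\geq\beta^n$.

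Let $\Psi(w)=\sum_n\psi_nw^n$. Differentiating \eqref{equ} gives
\[
w\Psi'(w)=\big(1+wu'(w)\big)\sum_{j\in J}j\,b_jw^je^{ju(w)}.
\]
The coefficients of the right hand side are at least those of $wu'(w)\Psi(w)$. Hence $(m+n)\psi_{m+n}\geq nu_n\psi_m$, which is \eqref{product}.

For $\ell=1$, \eqref{power} is trivial. For $\ell\geq2$, write $\ell=\ell'+\ell''$ with $|\ell'-\ell''|\leq1$, so that $\ell',\ell''\geq\ell/3$. Name the two parts so that $D_{\ell'm}\geq D_{\ell''m}$. From $|\sin(x+y)|\leq|\sin x|+|\sin y|$ we get $D_{\ell m}\leq4D_{\ell'm}$. By \eqref{product},
\[
u_{\ell m}\geq\frac13\,\frac{D_{\ell'm}}{D_{\ell m}}\,u_{\ell'm}\,u_{\ell''m}\geq\frac1{12}\,u_{\ell'm}\,u_{\ell''m},
\]
and \eqref{power} follows by induction on $\ell$. $\Box$

\bigskip
\noindent
Define real numbers $\gamma_k$ and $S_k$ by
\[
e^{\gamma_k}=\frac{q_{k+1}^2}{(10L)^3\,q_k^{2L}},\qquad S_0=\ln\beta,\qquad S_{k+1}=S_k+\frac{\gamma_k}{m_k}.
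\]

\begin{prop}\label{induction}
For all $k\geq0$ and all $n\in\M$, we have $\psi_n\geq q_k^{-2L}e^{nS_k}$.
\end{prop}

\dem For $k=0$ this is the first assertion of Lemma \ref{positive}. Suppose that it holds for some $k$, and put $m=m_k$. By \eqref{convergents} and \eqref{mk}, $\|m\omega\|\leq L/q_{k+1}$, so $D_m\leq4\pi^2L^2/q_{k+1}^2$. Since $96\pi^2<10^3$, the induction hypothesis at $m$ gives
\begin{equation}\label{gain}
\frac{u_m}{24L}\geq\frac{q_{k+1}^2}{(10L)^3}\,\psi_m\geq e^{mS_k+\gamma_k}=e^{mS_{k+1}}.
\end{equation}
Let $n\in\M$. Write $n=\ell m+r$ with $r\in\M$ and $\ell\geq0$ as large as possible. Then $r-m\notin\M$, so $r\leq m+L-1\leq Lm$. If $\ell\geq1$, then $\ell m/n\geq1/(2L)$, and \eqref{product} and \eqref{power} give
\[
\psi_n\geq\frac1{2L}\,\psi_r\,u_{\ell m}\geq\psi_r\Big(\frac{u_m}{24L}\Big)^{\ell}.
\]
If $\ell=0$, the two ends of this chain are equal. In both cases, by \eqref{gain} and the induction hypothesis at $r$,
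\[
\psi_n\geq q_k^{-2L}e^{rS_k+\ell mS_{k+1}}=q_k^{-2L}\,e^{-r\gamma_k/m}\,e^{nS_{k+1}}.
\]
Finally, $e^{\gamma_k}\leq(q_{k+1}/q_k)^2$, $q_{k+1}\geq q_k$ and $0<r/m\leq L$. Hence $e^{r\gamma_k/m}\leq(q_{k+1}/q_k)^{2L}$, and $\psi_n\geq q_{k+1}^{-2L}e^{nS_{k+1}}$. $\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm2}:} Fix $k$, and let $n\to\infty$ in Proposition \ref{induction}. Since $u_n\geq\psi_n/4$,
\[
-\ln\rho_u\geq S_k=\ln\beta+2\sum_{l<k}\frac{\ln q_{l+1}}{m_l}-\sum_{l<k}\frac{3\ln(10L)+2L\ln q_l}{m_l}.
\]
As $3\ln(10L)\leq7L$ and $m_l\geq q_l$, the last sum is at most $7L\Gamma$ by \eqref{Gamma}. Letting $k\to\infty$, we get $-\ln\rho_u\geq2B_\M(\omega)-C'$. The theorem follows, because $\rho=\rho_u^{1/d}$ and $C'/d\leq C'$. $\Box$

\section{A lower bound on the radius of convergence}

Condition \eqref{phases} is no longer assumed.

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm1}:} Let $M=d\max(1,a_+)$, so that $|b_j|\leq M$, and let $x=1/(2eM)$. Denote by $\sigma_g$ the sum of
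\[
\prod_{v\in T}\frac{|b_{j_v}|\,x^{j_v}\,j_v^{c_v}}{c_v!}
\]
over all trees $T$ with at most $g$ generations, with $\sigma_0=0$. Decomposing a tree at its root gives $\sigma_{g+1}=\sum_{j\in J}|b_j|x^je^{j\sigma_g}$. If $\sigma_g\leq1$, then $\sigma_{g+1}\leq M\sum_{j\geq1}(2M)^{-j}\leq1$. The sum over all trees is therefore at most $1$, and \eqref{trees} and Lemma \ref{count} give
\[
|u_n|\,x^n\leq\exp\big(2n\,(B_\M(\omega)+2\Gamma)\big).
\]
Hence $\ln\rho_u\geq-2B_\M(\omega)-4\Gamma-\ln(2ed)-\ln^+a_+$. The theorem follows, because $\rho\geq\rho_u^{1/d}$ and $\frac1d\ln(2ed)\leq2$. $\Box$

\subsection{Comparison with the usual Brjuno sum}

\noindent\textbf{Proof of Corollary \ref{cor}:} By \eqref{mk}, $m_k=q_k$ unless $q_k<L$, and in that case $q_{k+1}\leq Q$. So $B(\omega)\leq B_\M(\omega)+\Gamma\ln Q$ by \eqref{Gamma}, and the second assertion follows from Theorem \ref{thm2}. If $\kappa_0=d$, then $1\in\M$ and $L=Q=1$, which gives the first.

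For the third, take $\omega=d\alpha=[0;s,1,1,1,\dots]$ with an integer $s\geq2$. Then $q_0=1$, $q_1=s$ and $m_0=\kappa_0/d$. For $k\geq1$ we have $q_{k+1}\leq2q_k$, so the terms with $k\geq1$ contribute at most $\Gamma$ to either sum. In particular $B(\omega)$ is finite, and Theorem \ref{thm1} gives
\[
\ln\rho+\frac2dB(\omega)\geq\frac2d\big(B(\omega)-B_\M(\omega)\big)-C\geq\Big(\frac2d-\frac2{\kappa_0}\Big)\ln s-C.
\]
If $\kappa_0>d$, this tends to infinity with $s$. $\Box$

\bigskip
\noindent\textbf{Example:} The polynomial $A(x)=i(e^{2ix}+e^{3ix})$ satisfies \eqref{phases} with $\theta=0$, and has $d=1$, $\kappa_0=2$. For $\alpha=[0;s,1,1,\dots]$, Theorems \ref{thm1} and \ref{thm2} show that $\rho$ is of order $s^{-1}$, whereas $e^{-2B(\alpha)}$ is of order $s^{-2}$.

\section{Appendix}

We derive \eqref{eqPhi}, following \cite{BMS00,CM22}. The first component of $F$ is $z$ times the second, so $F(H(z))=H(\lambda z)$ is equivalent to
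\[
h(\lambda z)=h(z)\,h_2(\lambda z),\qquad h_2(\lambda z)=h_2(z)\,e^{iP(h(z))}.
\]
With $h(z)=ize^{\Phi(z)}$, the first equation says that $h_2(z)=\lambda e^{\Phi(z)-\Phi(\lambda^{-1}z)}$. The second then reads
\[
e^{\Phi(\lambda z)-2\Phi(z)+\Phi(\lambda^{-1}z)}=e^{iP(h(z))}.
\]
Neither exponent has a constant term, so this is equivalent to \eqref{eqPhi}.

\end{document}
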